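\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The exact size threshold for thin local sets of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d\ge2$, exactly which bounds on its covering numbers force a local set of the continuum Gaussian free field to be thin. In particular, the critical Minkowski dimension is $\max\{1+d/2,d-2\}$ for all $d\ge 3$, as conjectured by Sep\'ulveda, and the logarithmic losses in the known criteria can be removed. We also show that thinness depends on the approximation scheme, that it is not stable under unions, and that for $d\ge6$ the field revealed by a non-polar local set is never a measure.
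\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Gaussian free field (GFF) with zero boundary conditions in a bounded open set $D\subset\R^d$, $d\ge2$. The random sets at which $\Gamma$ has a strong Markov property are called local sets \cite{SS}. They are a basic tool in the study of the geometry of the planar field \cite{MS,ASW,ALS}. Formally, a random closed set $A\subseteq\overline D$ is local if it comes with a field $\Gamma_A$ such that:
\begin{itemize}
\item given $\F_A:=\sigma(A,\Gamma_A)$, the field $\Gamma^A:=\Gamma-\Gamma_A$ is a GFF in $D\setminus A$;
\item the restriction of $\Gamma_A$ to $D\setminus A$ is a harmonic function $h_A$.
\end{itemize}
Informally, $A$ is thin if $\Gamma_A$ consists of $h_A$ and nothing else. Sep\'ulveda \cite{Sep} asked which bounds on the size of $A$ guarantee this. We give a necessary and sufficient condition.

\subsection{Thin sets and approximation schemes}
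We write $|\cdot|$ for Lebesgue measure, and extend fields and test functions by $0$ outside $D$. A \emph{scheme} is a sequence $(\CC_n,Z_n)_{n\ge0}$, where $Z_n$ is a closed null set and $\CC_n$ is a finite family of closed sets, called cells, which meet $\overline D$ and cover $D\setminus Z_n$. We require that distinct cells of $\CC_n$ have null intersection and that, for some constant $L$, each has diameter at most $L2^{-n}$ and volume at least $2^{-nd}/L$. We let $A_n$ be the union of the cells of $\CC_n$ that meet $A\setminus Z_n$.

\begin{defi}[\cite{Sep}]
A local set $A$ is thin for a scheme if $(\Gamma_A,f\one_{A_n})\to0$ in probability for every bounded smooth function $f$ on $D$.
\end{defi}

The main definition of \cite{Sep} corresponds to the \emph{dyadic scheme}, in which the cells are the closed dyadic cubes of side $2^{-n}$ and $Z_n$ is the union of their boundaries. The word ``thin'' on its own refers to this scheme. The discrete approximation schemes of \cite[Section 5]{Sep} are also schemes in our sense, and a set that is thin for all of them is called generalised thin there.

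Let $N_n(A)$ be the number of closed dyadic cubes of side $2^{-n}$ that meet $A$. The following was proved in \cite{Sep}; see also \cite[Chapter 4]{WP}.
\begin{itemize}
\item For $d\ge3$, local sets of upper Minkowski dimension less than $\max\{1+d/2,d-2\}$ are thin, and there are non-thin local sets of dimension at most $\max\{1+d/2,d-1\}$. The two numbers agree only for $d=3,4$, and the first was conjectured to be the threshold for all $d$. For $d=3,4,5$, the condition $N_n(A)=o(2^{(1+d/2)n}/\sqrt n)$ implies thinness.
\item For $d=2$, the condition $\E[N_n(A)]=o(4^n/\sqrt{n\log n})$ implies thinness, whereas the condition $\E[N_n(A)]=O(4^n/\sqrt n)$ does not.
\end{itemize}
The natural non-thin sets in the plane are the first passage sets \cite{ALS}. For $d=3,4,5$, natural candidates come from the scaling limit of the sign clusters of the metric graph GFF. This limit, predicted in \cite{Wer}, was recently shown to exist and to have dimension $1+d/2$ \cite{CD,DPR}. We do not use these results.

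\subsection{Results}
A \emph{gauge} is a sequence $\psi(n)>0$, $n\ge0$, such that $\psi(n)\le\psi(n+1)\le2^d\psi(n)$. The covering numbers of every non-empty compact set form a gauge, so this is not a regularity assumption. With the convention $1/\infty=0$, define
\begin{equation}\label{Lambda}
\kappa_k(\psi):=\Big(\sum_{j\ge k}\frac{2^{(d-2)j}}{\psi(j)}\Big)^{-1},\qquad
\Lambda_n(\psi):=\frac{\psi(n)}{2^{nd}}\sum_{k=0}^n2^{(d-4)k}\kappa_k(\psi).
\end{equation}

\begin{thm}\label{main}
Let $d\ge2$ and let $\psi$ be any gauge.
\begin{enumerate}
\item If $\Lambda_n(\psi)\to0$, then every local set such that $N_n(A)=O(\psi(n))$ almost surely, or such that $\E[N_n(A)]=O(\psi(n))$, is thin for every scheme.
\item If $\Lambda_n(\psi)\not\to0$, then there is a local set with $N_n(A)\asymp\psi(n)$, with deterministic constants, that is thin for no scheme.
\end{enumerate}
\end{thm}

For the usual gauges, this reads as follows.

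\begin{cor}\label{explicit}
Let $g(n)=4^n/\sqrt{n+1}$ if $d=2$, and $g(n)=2^{(1+d/2)n}$ if $d=3,4,5$.
\begin{enumerate}
\item For $2\le d\le5$, a local set with $N_n(A)=o(g(n))$, almost surely or in expectation, is thin. There is a non-thin local set with $N_n(A)\asymp g(n)$.
\item For $d\ge6$ and any gauge $\psi$, all local sets with $N_n(A)=O(\psi(n))$ are thin if and only if $\sum_n2^{(d-2)n}/\psi(n)=\infty$.
\end{enumerate}
In particular, for every $d\ge3$ there is a non-thin local set whose Minkowski dimension is exactly $\max\{1+d/2,d-2\}$.
\end{cor}

This proves the conjecture. It also removes the factor $\sqrt{\log n}$ for $d=2$ and the factor $\sqrt n$ for $d=3,4,5$. Our construction further settles the two questions that close \cite{Sep}.

\begin{prop}\label{questions}
Let $d\ge2$.
\begin{enumerate}
\item There is a thin local set that is not generalised thin.
\item There are two local sets, both functions of $\Gamma$ and both thin for every scheme, whose union is neither thin nor generalised thin.
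\end{enumerate}
\end{prop}

Our examples are of a different nature from first passage sets, for which $\Gamma_A$ is the sum of a bounded function and a measure on $A$. We reveal the field on a Cantor set and then add nearby points at which the harmonic function is positive. These points bias every approximation of the set. In high dimensions, no example of the first passage type exists at all.

\begin{thm}\label{nomeasure}
Let $d\ge6$ and let $A$ be a local set. Almost surely on the event that $A\cap D$ is not polar, $\Gamma_A$ is not a locally finite signed measure on $D$.
\end{thm}

This statement fails for every $d\le5$.

As in \cite{Sep}, non-thinness will follow from a first and a second moment estimate. Thinness was obtained there by discarding the cubes where the field is very large. That argument ignores locality, which is why it loses a logarithm. We use instead the conditional expectation of an approximate Wick square of $\Gamma$ given $\F_A$. For planar first passage sets, such conditional expectations were studied by Lupu \cite{Lup}. The series in \eqref{Lambda} is the classical one that governs the capacity of Cantor sets \cite{Car}.

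Section \ref{prelim} collects the estimates that both parts of Theorem \ref{main} need. We build the examples in Section \ref{examples} and prove thinness in Section \ref{small}. Proposition \ref{questions} and Theorem \ref{nomeasure} are proved in Section \ref{comments}.

\section{Preliminaries}\label{prelim}

Constants $c,C\in(0,\infty)$ are deterministic. They may depend on $d$, $D$ and $L$, and in Section \ref{examples} also on $\psi$.

\subsection{The GFF and its local sets}
Under $\mathbf P_x$, let $W$ be a Brownian motion with generator $\Delta$ started at $x$. Let $\tau_A$ be its hitting time of $A$ and $\zeta$ its exit time from $D$. The covariance of $\Gamma$ is the Green's function $G_D$ of $W$ killed at time $\zeta$. For a closed set $A$, put
\[
Q_A(x,y):=G_D(x,y)-G_{D\setminus A}(x,y)=\mathbf E_x\big[G_D(W_{\tau_A},y);\ \tau_A<\zeta\big]\ge0 .
\]
If $A$ is deterministic, $h_A$ is a centred Gaussian process with covariance $Q_A$. For a bounded function $g$ we write $G_D(g)=\iint g(x)G_D(x,y)g(y)\,dx\,dy$, and we define $Q_A(g)$ likewise.

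If $A$ is local, then given $\F_A$ the variable $(\Gamma,g)$ is Gaussian with mean $(\Gamma_A,g)$ and variance $G_D(g)-Q_A(g)$. In particular,
\begin{equation}\label{square}
\E\big[(\Gamma,g)^2-G_D(g)\mid\F_A\big]=(\Gamma_A,g)^2-Q_A(g).
\end{equation}

\begin{lema}\label{basic}
Fix a scheme, a local set $A$ and bounded functions $f,g$.
\begin{enumerate}
\item $(\Gamma^A,f\one_{A_n})\to0$ in $L^2$. Hence $\Gamma_A$ can be replaced by $\Gamma$ in the definition of thinness.
\item $(\Gamma_A,g)=0$ almost surely on the event $\{Q_A(g)=0\}$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (1) is as in \cite[Lemma 4.1]{Sep}. The conditional variance is at most $\|f\|_\infty^2G_D(\one_{A_n\setminus A})$. This is bounded, and it tends to $0$ because $A$ is closed and $G_D$ is integrable. For (2), conditioning $e^{\theta(\Gamma,g)}$ on $\F_A$ gives $\E[\exp(\theta(\Gamma_A,g)-\theta^2Q_A(g)/2)]=1$ for all real $\theta$. Now let $\theta\to\pm\infty$.
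\end{proof}

\subsection{Gauges}
We write $\Lambda_n=v_nT_n$, where
\[
v_n:=2^{-nd}\psi(n),\qquad T_n:=\sum_{k=0}^n2^{(d-4)k}\kappa_k .
\]
When the gauge is $n\mapsto N_n(A)$ we write $v_n(A)$, $\kappa_k(A)$, $T_n(A)$ and $\Lambda_n(A)$. All of these are $0$ if $A$ is empty. By the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
\kappa_k=\inf\Big\{\sum_{j\ge k}\alpha_j^2\,4^jv_j:\ (\alpha_j)_{j\ge k}\text{ non-negative, finitely supported, of sum }1\Big\}.
\end{equation}
Thus $\Lambda_n$ is non-decreasing in $\psi$ and homogeneous of degree $2$. The sequence $v_n$ is non-increasing. Each term of the series in \eqref{Lambda} is at most four times the next one, so
\begin{equation}\label{slow}
\kappa_k\le\kappa_{k+1}\le5\kappa_k,\qquad\Lambda_{n+1}\le C\Lambda_n .
\end{equation}

\subsection{A bound on the variance revealed by a set}
We use the classical description of the $\lambda$-capacity (see \cite[Sections 2.1, 2.2 and 4.2]{FOT}): for $A$ compact and $\lambda>0$,
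\begin{equation}\label{cap}
\lambda\int_{\R^d}\mathbf E_x[e^{-\lambda\tau_A}]\,dx=\inf\Big\{\int_{\R^d}\big(|\nabla\chi|^2+\lambda\chi^2\big):\ \chi\in H^1(\R^d),\ \chi\ge1\text{ near }A\Big\}.
\end{equation}

\begin{lema}\label{trace}
For every scheme and every compact $A\subseteq\overline D$,
\[
2^{nd}\sum_{b\in\CC_n}Q_A(\one_b)\le C\,(1+T_n(A)).
\]
If $\kappa_0(A)=0$, then $Q_A=0$ almost everywhere.
\end{lema}

\begin{proof}
Let $V(t)=\int_{\R^d}\mathbf P_x(\tau_A\le t)\,dx$. We first show that
\begin{equation}\label{sausage}
V(4^{-k})\le C4^{-k}\kappa_k(A).
\end{equation}
Put $\delta=\dist(\cdot,A)$, so that $|\{\delta\le2^{-j}\}|\le3^dv_j(A)$. Let $\chi_j$ be equal to $1$ on $\{\delta\le2^{-j-1}\}$, equal to $0$ on $\{\delta\ge2^{-j}\}$, and affine in $\delta$ in between. Take $\chi=\sum_{j\ge k}\alpha_j\chi_j$ with $\alpha$ as in \eqref{var}. The gradients of the $\chi_j$ live on disjoint shells, so $\int|\nabla\chi|^2\le C\sum_j\alpha_j^24^jv_j(A)$. Moreover,
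\[
4^k\int\chi^2\le C4^k\Big(\sum_{j\ge k}\alpha_j\sqrt{v_j(A)}\Big)^2\le C\sum_{j\ge k}\alpha_j^24^jv_j(A).
\]
Now \eqref{cap} with $\lambda=4^k$ and \eqref{var} give \eqref{sausage}.

Write $Q_A=\int_0^\infty q_t\,dt$, where $q_t(x,y)$ is the mass of the Brownian paths from $x$ to $y$ of duration $t$ that stay in $D$ and hit $A$. Clearly $\int q_t(x,y)\,dy\le\mathbf P_x(\tau_A\le t)$. Such a path hits $A$ during its first half or its second half, so the Markov property and reversibility also give
\[
q_t(x,y)\le Ct^{-d/2}\big(\mathbf P_x(\tau_A\le t)+\mathbf P_y(\tau_A\le t)\big).
\]
Since cells have volume at most $C2^{-nd}$, these two bounds yield
\[
2^{nd}\sum_{b\in\CC_n}\iint_{b\times b}q_t\le C\min\{2^{nd},t^{-d/2}\}\,V(t).
\]
By \eqref{sausage}, the integral of the right side over $[4^{-k-1},4^{-k}]$ is at most $C2^{(d-4)k}\kappa_k(A)$ for $0\le k<n$. Its integral over $[0,4^{-n}]$ is at most $C2^{(d-4)n}\kappa_n(A)$. The times $t\ge1$ contribute at most a constant, because $q_t(x,y)\le C\mathbf P_x(\zeta>t-1)$ and $D$ is bounded.

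If $\kappa_0(A)=0$, then $V(1)=0$. As $V$ is subadditive it vanishes identically, and so $Q_A=0$ almost everywhere.
\end{proof}

Comparing volumes shows that at most $CN_n(A)$ cells of $\CC_n$ meet $A$. By Cauchy--Schwarz, every local set therefore satisfies
\begin{equation}\label{CS}
(\Gamma_A,f\one_{A_n})^2\le Cv_n(A)\,2^{nd}\sum_{b\in\CC_n}(\Gamma_A,f\one_b)^2 .
\end{equation}
Note also that $Q_A(f\one_b)\le Q_A(\one_b)$ when $\|f\|_\infty\le1$, since the kernel $Q_A$ is non-negative.

\section{Examples of non-thin local sets of optimal size}\label{examples}

In this section we prove Theorem \ref{main}(2). Assume that $\Lambda_n\not\to0$. Then $\kappa_0>0$, and in particular $\psi(n)\to\infty$.

If $v_n\not\to0$, then $\psi(n)\asymp2^{nd}$, and a closed ball $A\subset D$ does the job, since $(\Gamma,\one_{A_n})\to(\Gamma,\one_A)\ne0$. We assume from now on that $v_n\to0$.

We make two normalisations. Replacing $\psi(n)$ by the comparable gauge $2^{\lfloor\log_2(\psi(n)/\psi(0))\rfloor}$, we may suppose that
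\[
\psi(0)=1,\qquad\psi(n+1)=2^{\beta_n}\psi(n),\qquad\beta_n\in\{0,\dots,d\}.
\]
We may also suppose that $D\supset B(0,10\sqrt d)$. Indeed, a dyadic translation and a dilation by a power of $2$ only shift the index $n$ in schemes and in covering numbers.

\subsection{The construction}

\mbox{}\medbreak\noindent{\bf A Cantor set.}
Let $\KK_0=\{[0,1]^d\}$. To obtain $\KK_{n+1}$, keep in each $s\in\KK_n$ the $2^{\beta_n}$ closed dyadic children that lie in the lower half of $s$ in each of the first $d-\beta_n$ coordinates. Then $\KK_n$ consists of $\psi(n)$ cubes. Set $K=\bigcap_n\bigcup_{s\in\KK_n}s$. This is a null set, and $\psi(n)\le N_n(K)\le3^d\psi(n)$.

For $s\in\KK_k$, let $\mu_s$ be the law of the point of $K\cap s$ reached by repeatedly choosing a uniform kept child. For $i\ge k$, it gives mass at most $C\psi(k)/\psi(i)$ to any ball of radius $2^{-i}$.

\medbreak\noindent{\bf Good generations.}
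Define
\[
S_n:=\sum_{k=0}^n\frac{4^{(d-2)k}\kappa_k}{\psi(k)},\qquad a_n:=v_n^2S_n .
\]

\begin{lema}\label{good}
There is an infinite set $J$ of generations such that $\beta_j<d$ and $1+\Lambda_j\le Ca_j$ for all $j\in J$, and such that $\sum_{j\in J,\,j\le n}\psi(j)\le2\psi(n)$ for all $n$.
\end{lema}

\begin{proof}
Let $a_n^*=\max_{k\le n}a_k$ and $S_{-1}=0$. Then
\[
T_n=\sum_{k\le n}v_k(S_k-S_{k-1})=\sum_{k\le n}\sqrt{a_k}\,\frac{S_k-S_{k-1}}{\sqrt{S_k}}\le2\sqrt{a_n^*S_n},
\]
so that $\Lambda_n\le2\sqrt{a_na_n^*}$. Hence $a_n\not\to0$. It follows that, for some $c\in(0,1]$, there are infinitely many $n$ with $a_n\ge ca_n^*$. This is clear if $(a_n)$ is bounded, and otherwise one takes record times.

For such an $n$, let $j\ge n$ be minimal with $\beta_j<d$. It exists because $v_k\to0$. On $[n,j]$ the sequence $v_k$ is constant, so $a_k$ is non-decreasing, and therefore $a_j\ge ca_j^*$. This gives $\Lambda_j\le Ca_j$ and $a_j\ge ca_0>0$. Finally, extract from these $j$ a subsequence along which $\psi$ at least doubles at each step.
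\end{proof}

\medbreak\noindent{\bf The local set.}
For $j\in J$ and $s=z+[0,2^{-j}]^d\in\KK_j$, define a \emph{marker} $x_s$ and an open ball $O_s$ by
\[
x_s:=z+2^{-j}\big(\tfrac34,\tfrac12,\dots,\tfrac12\big),\qquad O_s:=B(x_s,2^{-j-2}).
\]
Since $\beta_j<d$, the ball $O_s$ lies in the interior of a discarded half of $s$. The balls $O_s$, over all generations in $J$, are thus pairwise disjoint and avoid $K$. Write $h=h_K$ and define
\begin{equation}\label{defA}
A:=K\cup\{x_s:\ h(x_s)>0\}.
\end{equation}

Markers accumulate only on $K$, so $A$ is closed. Given $\Gamma_K$, it is a deterministic set containing $K$, so the Markov property of $\Gamma^K$ shows that it is local. The markers of generations $j\ge n$ lie in cubes of $\KK_n$, and there are at most $2\psi(n)$ other markers. Hence
\begin{equation}\label{sizeA}
\psi(n)\le N_n(A)\le C\psi(n).
\end{equation}

\subsection{The set $A$ is not thin}
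We first estimate the size of $h$ at a marker.

\begin{lema}\label{variance}
For $j\in J$ and $s\in\KK_j$, we have $\Var h(x_s)=Q_K(x_s,x_s)\ge cS_j$.
\end{lema}

\begin{proof}
Let $x=x_s$, $\rho=4\sqrt d$ and $B_k=B(x,\rho2^{-k})$. Since $B(x,2\rho)\subset D$, we have
\[
G_D(y,x)\ge c\sum_{k\ge0}2^{(d-2)k}\one_{B_k}(y).
\]
Let $p_k$ be the $\mathbf P_x$-probability of hitting $K$ before leaving $B_k$. On that event $\tau_K<\zeta$ and $W_{\tau_K}\in B_k$. Therefore
\[
Q_K(x,x)\ge c\sum_{k\le j}2^{(d-2)k}p_k .
\]

Fix $k\le j$, let $s'\in\KK_k$ be the ancestor of $s$, and put $u(z)=\int G_{B_k}(z,y)\,\mu_{s'}(dy)$. All points of $s'$ are within distance $\rho2^{-k}/4$ of $x$, so $u(x)\ge c2^{(d-2)k}$. On the other hand,
\[
G_{B_k}(z,y)\le C\sum_{i\ge k}2^{(d-2)i}\one_{\{|z-y|\le2\rho2^{-i}\}},
\]
which gives
\[
\sup u\le C\sum_{i\ge k}2^{(d-2)i}\frac{\psi(k)}{\psi(i)}=\frac{C\psi(k)}{\kappa_k}.
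\]
The function $u$ is harmonic in $B_k\setminus K$ and vanishes on $\partial B_k$. Optional stopping gives $u(x)\le p_k\sup u$. Thus $p_k\ge c2^{(d-2)k}\kappa_k/\psi(k)$, and summing over $k$ concludes the proof.
\end{proof}

Fix a smooth function $f$ with $0\le f\le1$ that equals $1$ on $[0,2]^d$ and is supported in $[-1,3]^d$.

\begin{prop}\label{nonthin}
Consider a scheme for which no marker belongs to $\bigcup_nZ_n$, and fix $m$ with $L2^{-m}\le1/8$. There is $c>0$, depending only on $d,D,\psi,L,m$, such that
\[
\P\big((\Gamma,f\one_{A_{j+m}})\ge c\big)\ge c\qquad\text{for all }j\in J.
\]
\end{prop}

\begin{proof}
Let $n=j+m$. For $b\in\CC_n$, put $X_b=(\Gamma,f\one_b)$ and let $E_b$ be the event that $b$ meets $A\setminus Z_n$. Then
\[
Y:=(\Gamma,f\one_{A_n})=\sum_{b\in\CC_n}X_b\one_{E_b}.
\]

\emph{Every cell has a non-negative mean contribution.} The event $E_b$ is either certain, or a (possibly empty) union of events $\{h(x_s)>0\}$. We have
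\[
\Cov(X_b,h(x_s))=\int_bf(y)Q_K(x_s,y)\,dy\ge0 .
\]
So we can write $h(x_s)=\gamma_sX_b+h'_s$, where $\gamma_s\ge0$ and the family $(h_s')$ is independent of $X_b$. Given this family, $\one_{E_b}$ is a non-decreasing function of the centred variable $X_b$. Hence $\E[X_b\one_{E_b}]\ge0$.

\emph{The first moment.} For each $s\in\KK_j$, choose a cell $b\in\CC_n$ containing $x_s$. It lies in the closed ball of radius $2^{-j-3}$ around $x_s$. These cells are therefore distinct, and $E_b=\{h(x_s)>0\}$. The function $Q_K(x_s,\cdot)$ is non-negative and harmonic in $O_s$. By Harnack's inequality and Lemma \ref{variance},
\[
\E[X_b\one_{E_b}]=\frac{\int_bQ_K(x_s,y)\,dy}{\sqrt{2\pi Q_K(x_s,x_s)}}\ge c|b|\sqrt{Q_K(x_s,x_s)}\ge c2^{-jd}\sqrt{S_j}.
\]
Summing over the $\psi(j)$ cubes $s$, and using the first step for all other cells, we get $\E[Y]\ge c\sqrt{a_j}$.

\emph{The second moment.} By \eqref{square}, $\E[(\Gamma_A,f\one_b)^2]=\E[Q_A(f\one_b)]$. Combining this with \eqref{CS}, \eqref{sizeA} and Lemma \ref{trace} gives
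\[
\E[(\Gamma_A,f\one_{A_n})^2]\le Cv_n(1+T_n).
\]
Also $\E[(\Gamma^A,f\one_{A_n})^2]\le G_D(1)$. By \eqref{slow} and Lemma \ref{good}, it follows that
\[
\E[Y^2]\le C(1+\Lambda_j)\le Ca_j .
\]

The Paley--Zygmund inequality now gives $\P(Y\ge\E[Y]/2)\ge\E[Y]^2/(4\E[Y^2])\ge c$. This proves the claim, since $a_j\ge1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We may translate $K$ and the markers by any $u\in[0,1]^d$, using the harmonic function of $u+K$ in \eqref{defA}. All the estimates above hold uniformly in $u$. Choose $u$ uniformly at random, independently of $\Gamma$. The resulting set is local and satisfies $N_n(A)\asymp\psi(n)$.

For any fixed scheme, the countably many markers almost surely avoid the null set $\bigcup_nZ_n$. So Proposition \ref{nonthin} applies conditionally on $u$. By Lemma \ref{basic}(1), $A$ is not thin for this scheme.
\end{proof}

\begin{rem}
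Isolated points are not essential. Replace each marker $x_s$ in \eqref{defA} by a translate $F_s\ni x_s$ of the support of $\mu_{s'}$, where $s'\in\KK_{p(s)}$. Choose the generations $p(s)$ so large that $F_s\subset O_s$ and $\sum_s1/\psi(p(s))\le1$. Since $N_n(F_s)\le C(1+\psi(n)/\psi(p(s)))$, the bound \eqref{sizeA} persists, and the rest of the proof is unchanged. The new set is non-polar in every neighbourhood of each of its points.
\end{rem}

\section{Sets below the threshold are thin}\label{small}

We prove a slightly stronger statement than Theorem \ref{main}(1), in terms of the random gauge $N_n(A)$.

\begin{prop}\label{pathwise}
If $A$ is a local set and $\Lambda_n(A)\to0$ in probability, then $A$ is thin for every scheme.
\end{prop}

\begin{proof}
Fix a scheme and a function $f$ with $\|f\|_\infty\le1$. Consider the approximate Wick square
\[
\Theta_n:=2^{nd}\sum_{b\in\CC_n}\big((\Gamma,f\one_b)^2-G_D(f\one_b)\big).
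\]
Let $\varphi_k=2^{(d-2)k}$ if $d\ge3$, and $\varphi_k=1+k$ if $d=2$. For $b,b'\in\CC_n$, let $k$ be the largest integer in $[0,n]$ with $\dist(b,b')\le2^{-k}$, and let $k=0$ if there is none. Then $\iint_{b\times b'}G_D\le C4^{-nd}\varphi_k$. Each value of $k$ occurs for at most $C4^{nd}2^{-kd}$ pairs. By Wick's formula,
\[
\E[\Theta_n^2]\le2\cdot4^{nd}\sum_{b,b'}\Big(\iint_{b\times b'}G_D\Big)^2\le C\sum_{k=0}^n2^{-kd}\varphi_k^2\le CH_n,\qquad H_n:=\sum_{k=0}^n2^{(d-4)k}.
\]
Since $H_n\ge1$, the variables $\theta_n:=|\E[\Theta_n\mid\F_A]|/H_n$ are bounded in $L^2$.

By \eqref{square} and Lemma \ref{trace},
\[
2^{nd}\sum_b(\Gamma_A,f\one_b)^2=2^{nd}\sum_bQ_A(f\one_b)+\E[\Theta_n\mid\F_A]\le C\big(1+T_n(A)\big)+H_n\theta_n .
\]
As $\kappa_k(A)$ is non-decreasing in $k$, we have $T_n(A)\ge\kappa_0(A)H_n$. On the event $\{\kappa_0(A)>0\}$, inequality \eqref{CS} therefore gives
\[
(\Gamma_A,f\one_{A_n})^2\le C\Lambda_n(A)\Big(1+\frac{1+\theta_n}{\kappa_0(A)}\Big),
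\]
which tends to $0$ in probability. On the event $\{\kappa_0(A)=0\}$, Lemmas \ref{trace} and \ref{basic}(2) show that almost surely $(\Gamma_A,f\one_b)=0$ for all cells $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $N_n(A)\le M\psi(n)$ for all $n$, with $M$ random and finite, then $\Lambda_n(A)\le M^2\Lambda_n(\psi)\to0$.

If $\E[N_n(A)]\le M\psi(n)$ for a constant $M$, then \eqref{var} gives $\E[\kappa_k(A)]\le M\kappa_k(\psi)$. Hence
\[
\E\big[\sqrt{\Lambda_n(A)}\big]\le\sqrt{\E[v_n(A)]\,\E[T_n(A)]}\le M\sqrt{\Lambda_n(\psi)}\to0 .
\]
In both cases Proposition \ref{pathwise} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Keeping only the first term of the series in \eqref{Lambda} gives $\kappa_k\le4^kv_k$, so
\begin{equation}\label{simple}
\Lambda_n\le v_n\sum_{k=0}^n2^{(d-2)k}v_k .
\end{equation}
Let $d\le5$. The right side of \eqref{simple} tends to $0$ whenever $\psi=o(g)$. We apply this to $\psi(n)=N_n(A)$ and use Proposition \ref{pathwise}, or to $\psi(n)=\E[N_n(A)]$ and use Theorem \ref{main}(1). For $\psi=g$, the terms of the series decay geometrically, so the two sides of \eqref{simple} are comparable and $\Lambda_n(g)\asymp1$. Theorem \ref{main}(2) then provides the example.

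Let $d\ge6$. If the series diverges, then $\Lambda_n=0$. If it converges, the term $k=n$ alone gives
\[
\Lambda_n\ge2^{-4n}\psi(n)\kappa_n\ge\kappa_0\,2^{-(d-2)n}\psi(n)\to\infty .
\]
The gauge $\psi(n)=(n+1)^22^{(d-2)n}$ yields a non-thin local set of Minkowski dimension $d-2$.
\end{proof}

\section{Further comments on the notion of thinness}\label{comments}

In the first two parts of this section, we use the objects of Section \ref{examples} for any gauge with $v_n\to0$ and $\Lambda_n\not\to0$. The \emph{closed scheme} consists of the closed dyadic cubes, with $Z_n=\emptyset$. A generalised thin set is in particular thin for the closed scheme.

\medbreak\noindent{\bf Dependence on the scheme.}

\begin{proof}[Proof of Proposition \ref{questions}(1)]
Take the set \eqref{defA}, without translation, and add to it the centres of all cubes of $\KK_j$, $j\in J$. Call the result $A'$. The centres are deterministic and lie outside the balls $O_s$, and \eqref{sizeA} still holds. So the proof of Proposition \ref{nonthin} applies to $A'$, which is therefore not thin for the closed scheme.

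Consider now the dyadic scheme. Markers and centres of generations $j<n$ have their second coordinate in $2^{-n}\Z$, so they belong to $Z_n$. The rest of $A'$ lies in the cubes of $\KK_n$, and each of these cubes has one of the added centres in its interior. Hence $A_n'=\bigcup_{s\in\KK_n}s$. This set is deterministic and has volume $v_n\to0$, so $A'$ is thin.
\end{proof}

\medbreak\noindent{\bf Unions.}

\begin{proof}[Proof of Proposition \ref{questions}(2)]
Translate the construction by a deterministic $u\in[0,1]^d$ such that no marker lies on the boundary of a dyadic cube. Let $B\subset D$ be a closed ball disjoint from $[-1,3]^d$, and let $\Sigma$ be the union of two concentric spheres in its interior. The difference $\xi$ between the averages of $\Gamma$ on these spheres is a non-degenerate Gaussian variable. By the mean value property, it is independent of $\Gamma|_{D\setminus B}$. Note that $\Gamma|_{D\setminus B}$ determines the variables $h(x_s)$.

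Construct from $\xi$ independent uniform signs $\varepsilon_s$, one for each marker, and set
\[
A^1=K\cup\{x_s:\varepsilon_s=1\},\qquad A^2=K\cup\{x_s:\varepsilon_sh(x_s)<0\}.
\]
Each set $\Sigma\cup A^i$ contains $\Sigma\cup K$ and is a function of $\Gamma_{\Sigma\cup K}$, so it is local. The same is true of their union.

Given $\Gamma|_{D\setminus B}$, each $A^i$ keeps the markers independently with probability $1/2$. Thus each $A^i$ is a null set independent of $\Gamma|_{D\setminus B}$. Fix any scheme and any bounded $g$. For large $n$, the set $(\Sigma\cup A^i)_n$ is the disjoint union of $\Sigma_n$ and $A^i_n$, and $A^i_n$ avoids $B$. The variables $(\Gamma,g\one_{\Sigma_n})$ and $(\Gamma,g\one_{A^i_n})$ then have second moments $G_D(g\one_{\Sigma_n})$ and $\E[G_D(g\one_{A_n^i})]$, which tend to $0$. So both sets $\Sigma\cup A^i$ are thin for every scheme.

Their union is $\Sigma\cup\tilde A$, where
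\[
\tilde A=K\cup\{x_s:\ \varepsilon_s=1\text{ or }h(x_s)>0\}.
\]
Use the dyadic or the closed scheme, and the test function $f$ of Section \ref{examples}. For large $n$, the set $\Sigma_n$ avoids the support of $f$. The law of $(\Gamma,f\one_{\tilde A_n})$ is the same as if the signs were independent of the whole field. In that situation we repeat the proof of Proposition \ref{nonthin} conditionally on the signs. All cells still have non-negative mean contribution, and the cell chosen for $x_s$ contributes as before when $\varepsilon_s=-1$. The lower bound on the first moment is halved, and the bound on the second moment still holds. Hence $\Sigma\cup\tilde A$ is thin for neither scheme.
\end{proof}

\medbreak\noindent{\bf The revealed field is not a measure when $d\ge6$.}

\begin{proof}[Proof of Theorem \ref{nomeasure}]
Polar sets are stable under countable unions. It is therefore enough to fix a compact set $E\subset D$ and to work on the event that $A\cap E$ is not polar.

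Take $\eta\ge0$ in $C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\eta(\cdot-z)=1$. For a given $k$, let $\eta_z(x)=\eta(2^kx-z)$. The sums below run over the $O(2^{kd})$ indices $z$ for which the support of $\eta_z$ meets $E$. For large $k$, these supports lie in a fixed compact set $E'\subset D$. Put $\sigma_k^2=\int|\nabla\eta_z|^2=c\,2^{(2-d)k}$ and
\[
\xi_z=\frac{(\Gamma,\Delta\eta_z)}{\sigma_k},\qquad X_z=\frac{(\Gamma_A,\Delta\eta_z)}{\sigma_k},\qquad q_z=\frac{Q_A(\Delta\eta_z)}{\sigma_k^2}.
\]
The quantity $G_{D\setminus A}(\Delta\eta_z)$ is the squared Dirichlet norm of the projection of $\eta_z$ onto $H_0^1(D\setminus A)$. So $q_z\in[0,1]$, and $\sigma_k\sqrt{q_z}$ is the distance from $\eta_z$ to this subspace. We bound $\sigma_k^2\sum_zq_z$ from above and from below.

\emph{Upper bound.} The $\xi_z$ are standard Gaussian variables, and two of them are independent when the corresponding supports are disjoint. Thus $\sum_z(e^{1/2}\cos\xi_z-1)$ is centred, with variance $O(2^{kd})$. Moreover,
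\[
\E[e^{1/2}\cos\xi_z-1\mid\F_A]=e^{q_z/2}\cos X_z-1\ge\frac{q_z}2-2|X_z| .
\]
It follows that
\[
\sigma_k^2\sum_zq_z\le4\sigma_k\sum_z|(\Gamma_A,\Delta\eta_z)|+r_k,\qquad\|r_k\|_{L^2}=O(2^{(2-d/2)k}).
\]
In particular $r_k\to0$ almost surely. If $\Gamma_A$ is a locally finite measure, the first term on the right is at most
\[
C\sigma_k4^k|\Gamma_A|(E')\le C2^{(3-d/2)k}|\Gamma_A|(E').
\]
Since $d\ge6$, the sequence $\sigma_k^2\sum_zq_z$ is then almost surely bounded.

\emph{Lower bound.} As $A\cap E$ is not polar, it carries a probability measure $\nu$ whose energy $I(\nu)=\iint G_D\,d\nu\,d\nu$ is finite. The measure $\eta_z\nu$ defines a linear form on $H_0^1(D)$ of norm $I(\eta_z\nu)^{1/2}$, which vanishes on $H_0^1(D\setminus A)$. Hence
\[
\int\eta_z^2\,d\nu\le I(\eta_z\nu)^{1/2}\,\sigma_k\sqrt{q_z}.
\]
At each point at most $2^d$ of the $\eta_z$ are non-zero, so $\sum_z\eta_z^2\ge2^{-d}$ on $E$. By Cauchy--Schwarz,
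\[
4^{-d}\le\Big(\sigma_k^2\sum_zq_z\Big)\sum_zI(\eta_z\nu)\le\Big(\sigma_k^2\sum_zq_z\Big)\iint_{|x-y|\le2\sqrt d\,2^{-k}}G_D(x,y)\,\nu(dx)\,\nu(dy).
\]
The last integral tends to $0$, so $\sigma_k^2\sum_zq_z\to\infty$. Therefore $\Gamma_A$ is not a locally finite measure.
\end{proof}

\begin{rem}
The restriction $d\ge6$ cannot be relaxed. For $d\le5$, choose $d-2<\alpha<1+d/2$ and let $K$ be the Cantor set of Section \ref{examples} built from a gauge $\psi(n)\asymp2^{\alpha n}$. It is a non-polar thin local set. We have $\E|h_K(x)|\le Q_K(x,x)^{1/2}$. This is at most $C\dist(x,K)^{1-d/2}$ if $d\ge3$, and at most $C(1+|\log\dist(x,K)|)^{1/2}$ if $d=2$. In both cases the bound is integrable, so $\Gamma_K=h_K$ belongs to $L^1(D)$.
\end{rem}

\end{document}
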